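\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\usepackage[all,cmtip]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\DF}{\mathrm F}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title{Characterizing $\DF_4(4)$ by the lines meeting a linear space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Occhetta, Sol\'a Conde and Watanabe characterized the homogeneous variety
$\DF_4(4)$ by its varieties of minimal rational tangents. We give a short
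proof of their theorem, by constructing vector fields directly from the
minimal rational curves that meet an immersed $\PP^5$.
\end{abstract}

\subjclass[2010]{Primary 14J45; Secondary 14M15, 14M17}
\maketitle

\section{Introduction}

A smooth hyperplane section of the Cayley plane is homogeneous under the
simple group of type $\DF_4$. This Fano manifold of dimension $15$ is denoted
by $\DF_4(4)$. The directions of the lines through any of its points form a
smooth hyperplane section $U\subset\PP^{14}$ of the $10$-dimensional spinor
variety (see \cite{LM}). In the language of Hwang and Mok, $U$ is its variety of
minimal rational tangents, or VMRT.

Among Fano manifolds of Picard number one, the VMRT at a general point
determines the homogeneous spaces attached to long roots (Mok \cite{Mok},
Hong and Hwang \cite{HH}) and the symplectic Grassmannians (Hwang and Li
\cite{HL}). The variety $\DF_4(4)$ belongs to neither class. Occhetta, Sol\'a
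Conde and Watanabe \cite{OSWa} characterized it by prescribing the VMRT at
every point. They extract an $\mathrm{SO}_7$-bundle from the VMRT, compute its
restrictions to lines, isolate a subfamily of isotropic lines, and use it to
put a fourth $\PP^1$-fibration on the associated flag bundle. Homogeneity then
comes from the characterization of complete flag manifolds by their
$\PP^1$-fibrations \cite{OSWW,OSWi}. In type $\DF_4$ that result was first
deduced from Mok's theorem, and later reproved with Bott--Samelson varieties
\cite{OS}. The recent preprint of Jiang and Li on the Campana--Peternell
conjecture contains a much more general statement \cite[Theorem 35.2]{JL}, but
it invokes \cite{OSWa} for the case at hand. We know of no other proof.

Here we prove the theorem of \cite{OSWa} by exhibiting enough vector fields on
the given manifold $X$. The model suggests where to find them. A long root
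vector acts on the $26$-dimensional representation of $\DF_4$ with square zero
and rank six, so its flow moves points along lines that meet a fixed $\PP^5$.
On $X$, a linear $\PP^4$ in the VMRT sweeps out an immersed $\PP^5$. We show
that exactly one line meeting this $\PP^5$ passes through a general point of
$X$, and that these lines are the trajectories of a global vector field.
Both facts come from one property of $U$: if a tangent space of $U$ meets a
linear $\PP^4\subset U$, then it meets it in at least a plane.

No recognition theorem, flag bundle or Cartan connection is involved. Besides
basic deformation theory of rational curves and the classical description of
the spinor variety, we use the simple connectedness of Fano manifolds and, in
the last step, the list of homogeneous ones. The scheme of the argument is
borrowed from Mori \cite{Mori}, who sweeps out a manifold by the rational
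curves through a point and shows that the evaluation map is \'etale off a
contracted divisor; we replace the point by a $\PP^5$. Simple connectedness
and Hartogs extension are used in a similar way in \cite{HM}. The construction
of the $\PP^5$ is known (see \cite[Lemma 2.3]{AC} and \cite[\S 1.4]{JL}).

The paper is organized as follows. Section \ref{sec:prelim} states the theorem
and recalls the infinitesimal properties of the curves involved. Section
\ref{sec:U} proves the property of $U$ mentioned above. Section \ref{sec:lines}
studies the lines meeting a $\PP^5$, and Section \ref{sec:fields} constructs
the vector fields and concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We work over $\CC$. The affine cone over a projective variety $V$ is denoted
by $\wh V$. For a manifold $X$, the points of $\PP(\Omega_X)$ are the
one-dimensional subspaces of the tangent spaces of $X$. The relative tangent
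bundle of a smooth morphism $f$ is denoted by $T_f$. We write $\mathcal D(i)$
for the rational homogeneous space given by the $i$-th node of the Dynkin
diagram $\mathcal D$, in Bourbaki's numbering.

Let $S_4\subset\PP^{15}$ be the spinor variety. It has dimension $10$ and
canonical bundle $\cO(-8)$, and $\Spin_{10}$ acts transitively on it. Its dual
variety is isomorphic to $S_4$, and $\Spin_{10}$ acts transitively on the
non-tangent hyperplanes \cite[Propositions 1.13 and 2.7]{Mu}. So there is, up
to projective equivalence, a single smooth hyperplane section
$U\subset\PP^{14}$. It is nondegenerate, its canonical bundle is $\cO_U(-7)$,
and $\Pic(U)$ is generated by $\cO_U(1)$ by the Lefschetz theorem.

\subsection{The main theorem}

Let $X$ be a Fano manifold, and let $\cM$ be a projective irreducible component
of $\operatorname{RatCurves}^n(X)$ whose curves cover $X$ (see
\cite[II.2]{Ko}). It comes with a universal $\PP^1$-bundle $p:\cU\to\cM$ and an
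evaluation morphism $q:\cU\to X$. The family is called \emph{beautiful} if $q$
is smooth, and then we set $\cM_x:=q^{-1}(x)$. The \emph{tangent map}
$\tau:\cU\dashrightarrow\PP(\Omega_X)$ sends a general $u$ to $dq(T_{p,u})$;
its restriction to $\cM_x$ is denoted by $\tau_x$.

\begin{theorem}[{\cite[Theorem 2.1]{OSWa}}]\label{thm:main}
Let $X$ be a complex Fano manifold of Picard number one with a beautiful
family $\cM$ of rational curves. Assume that $\tau$ is a morphism and that,
for every $x\in X$, the map $\tau_x:\cM_x\to\PP(\Omega_{X,x})$ is an embedding
projectively equivalent to $U\subset\PP^{14}$. Then $X\cong\DF_4(4)$.
\end{theorem}

We keep these hypotheses from now on; in particular $\dim X=15$. The fibers of
$p$ will be called \emph{lines}. We identify $\cU$ with its image in
$\PP(\Omega_X)$, and denote by $\cO_\cU(-1)\subset q^*T_X$ the tautological
subbundle. For $u\in\cM_x$, let $\wh T_u\subset T_{X,x}$ be the affine tangent
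space of $\cM_x$ at $u$. These spaces form a subbundle $\wh T\subset q^*T_X$ of
rank $10$, and we set
\[
\cQ:=q^*T_X/\wh T .
\]
On $\cM_x\cong U$ this rank $5$ bundle is $N_{U/\PP^{14}}(-1)$. Since
$15-7-5=3$, we get
\begin{equation}\label{eq:detQ}
\det\cQ|_{\cM_x}\cong\cO_U(3).
\end{equation}

The next lemma is standard (cf.\ \cite[Proposition 1.4]{Hw},
\cite[Proposition 2.7]{Ar}).

\begin{lemma}\label{lem:standard}
We have $T_p\cong\cO_\cU(-1)$. For every line $\ell$, the map $q|_\ell$ is an
immersion with normal bundle $N_\ell\cong\cO(1)^{\oplus9}\oplus\cO^{\oplus5}$,
and $\wh T|_\ell$ is the preimage of $N_\ell^+:=\cO(1)^{\oplus9}$ in
$q^*T_X|_\ell$. In particular $\cQ|_\ell$ is trivial.
\end{lemma}

\begin{proof}
Since $q$ is smooth, so are $\cU$ and $\cM$. The bundle $T_\cU|_\ell$ is an
extension of a trivial bundle by $\cO(2)$, so it is globally generated. Hence
so is its quotient $q^*T_X|_\ell$; that is, every line is free.

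The differential of $q$ gives a map of line bundles $T_p\to\cO_\cU(-1)$. Its
divisor of zeros misses the general line, which is immersed
\cite[IV.2.9]{Ko}, so it has degree zero on all lines. It contains no line,
hence it is empty. Thus $T_p\cong\cO_\cU(-1)$ and all lines are immersed.

The tangent space of $\cM$ at $[\ell]$ is now $H^0(N_\ell)$. For $u\in\ell$ and
$x=q(u)$, the tangent space of $\cM_x$ at $u$ is $H^0(N_\ell(-u))$, and
$d\tau_x$ is the evaluation
\[
H^0(N_\ell(-u))\longrightarrow N_\ell(-u)|_u=\Hom(T_{\ell,u},N_{\ell,u}).
\]
This map is injective, so $N_\ell$ has only summands of degree $0$ and $1$.
Its source has dimension $9$ and its image is
$\Hom(T_{\ell,u},N^+_{\ell,u})$, which gives the remaining claims.
\end{proof}

Writing $\overline v$ for the class in $N_{\ell,u}$ of a vector
$v\in T_{X,q(u)}$, the map $(dp,dq)$ therefore identifies the tangent space of
$\cU$ at $u\in\ell$ as
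\begin{equation}\label{eq:TU}
T_{\cU,u}=\{(s,v)\in H^0(N_\ell)\oplus T_{X,q(u)}\mid s(u)=\overline v\}.
\end{equation}

\section{Projective geometry of the linear spaces in $U$}\label{sec:U}

Let $P\subset U$ be a linear $\PP^4$. We say that $u\in U$ is \emph{transverse}
to $P$ if the affine tangent space $\wh T_u$ of $U$ satisfies
$\wh T_u\cap\wh P=0$.

\begin{proposition}\label{prop:U}
The variety $U$ contains a linear $\PP^4$. For every such $P\subset U$, the
general point of $U$ is transverse to $P$, and
$\dim(\wh T_u\cap\wh P)\geq3$ at every point $u$ that is not.
\end{proposition}

\begin{proof}
Let $E=\CC^5$. Identify $\bigwedge^4E$ with $E^\vee$, and view the elements of
$\bigwedge^2E$ as skew maps $E^\vee\to E$. The cone over the spinor variety is
(see \cite[\S1]{Mu})
\[
\wh S_4=\Bigl\{(t,\alpha,\beta)\in
\CC\oplus{\textstyle\bigwedge^2}E\oplus{\textstyle\bigwedge^4}E
\;\Big|\; t\beta=\alpha\wedge\alpha,\ \ \alpha(\beta)=0\Bigr\}.
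\]
The equations $t=0$, $\alpha=0$ define a linear space $P_0\cong\PP^4$ in $S_4$.

All the linear $\PP^4$'s in $S_4$ are equivalent under projective automorphisms
of $S_4$. Indeed, by homogeneity it is enough to consider those through
$[1,0,0]$. The lines of $S_4$ through this point have directions $(0,\alpha,0)$
with $\alpha\wedge\alpha=0$, so they form the Grassmannian $G(2,E)$. The linear
$\PP^3$'s in $G(2,E)$ are given by the subspaces $v\wedge E$, $0\neq v\in E$,
and $\SL(E)$ permutes them transitively.

The hyperplanes containing $P_0$ form a $\PP^{10}$. They are not all tangent to
$S_4$, because the dual variety is an irreducible tenfold other than
$\PP^{10}$. So some smooth hyperplane section, and hence every one, contains a
linear $\PP^4$.

For the second assertion we may assume that $P=P_0$ and $U=S_4\cap H$, with
$H\supset P_0$. Then $\wh T_u\cap\wh P$ is also the intersection of $\wh P$ with
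the affine tangent space of $S_4$ at $u=[t,\alpha,\beta]$. If $t\neq0$, a
tangent vector $(0,0,\beta')$ satisfies $t\beta'=0$, so $u$ is transverse to
$P$. If $t=0$, then $\alpha\wedge\alpha=0$, so $\dim\ker\alpha\geq3$. As
$(0,\alpha,\beta+\beta')\in\wh S_4$ for all $\beta'\in\ker\alpha$, the
intersection contains $\ker\alpha$.

Finally, differentiating $t\beta=\alpha\wedge\alpha$ at a point of $P_0$ shows
that the hyperplane $\{t=0\}$ is tangent to $S_4$. It is thus different from
$H$, the span of $U$, and $t\neq0$ at the general point of $U$.
\end{proof}

\section{The family of lines meeting a linear space}\label{sec:lines}

In this section we fix a point $x\in X$ and a linear $\PP^4$, $P\subset\cM_x$.
Our goal is to show that the lines meeting the locus swept out by $P$ cover $X$
birationally. We first describe that locus, following \cite[Lemma 2.3]{AC} and
\cite[\S1.4]{JL}.

\begin{lemma}\label{lem:P5}
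There exist an immersion $g:\PP^5\to X$ and a point $o\in\PP^5$, with $g(o)=x$
and $dg(T_{\PP^5,o})=\wh P$, such that the restriction of $g$ to any line of
$\PP^5$ is isomorphic to $q|_\ell$ for some line $\ell$. In particular, for
every $a\in\PP^5$, the space $dg(T_{\PP^5,a})$ is the cone over a linear
$\PP^4$ in $\cM_{g(a)}$.
\end{lemma}

\begin{proof}
The $\PP^1$-bundle $P\times_\cM\cU\to P$ has a diagonal section, with normal
bundle $T_p|_P\cong\cO_P(-1)$. Since extensions of line bundles on $P$ split,
it is the blowup of $\PP^5$ at a point $o$, and the section is the exceptional
divisor. The evaluation map contracts this divisor to $x$, so it descends to a
morphism $g:\PP^5\to X$. On the lines through $o$, this morphism gives the
curves parametrized by $P$.

These curves are free, hence smooth points of $\Hom(\PP^1,X)$, and so their
small deformations belong to $\cM$. Thus $g_*m$ is a cycle of the family $\cM$
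for a general line $m\subset\PP^5$. As $\cM$ is projective, the same holds for
every $m$. The cycles of $\cM$ are integral curves, so $g|_m$ is the
normalization of one of them, that is, it is isomorphic to some $q|_\ell$.
Every tangent vector of $\PP^5$ is tangent to a line, so the assertions on $dg$
follow from Lemma \ref{lem:standard}.
\end{proof}

Consider now the fiber products
\[
Y:=\PP^5\times_X\cU,\qquad Z:=Y\times_\cM\cU .
\]
A point of $Y$ is a pair $(a,u)$ with $g(a)=q(u)$. A point of $Z$ is a triple
$(a,u,u')$, where $u'$ lies on the line through $u$. We have morphisms
\[
\xymatrix@=32pt{\PP^5&Y\ar[l]_{r}&Z\ar[l]_{\pi}\ar[r]^{e}&X,}
\qquad e(a,u,u'):=q(u').
\]
The projection $r$ is smooth with fibers isomorphic to $U$, and $\pi$ is a
$\PP^1$-bundle with a section $\Sigma:=\{u'=u\}$. So $Y$ and $Z$ are connected
projective manifolds, of dimensions $14$ and $15$. Let $\cO_Y(1)$ and $\cQ_Y$
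be the pullbacks of $\cO_\cU(1)$ and $\cQ$ to $Y$. The differential of $g$
induces a map of rank $5$ bundles
\[
\varphi:r^*T_{\PP^5}\longrightarrow\cQ_Y,\qquad
\ker\varphi_{(a,u)}\cong dg(T_{\PP^5,a})\cap\wh T_u .
\]
Let $B\subset Y$ be the locus where $\varphi$ is not invertible, with its
reduced structure. By Proposition \ref{prop:U} and Lemma \ref{lem:P5}, it
contains no fiber of $r$, and
\begin{equation}\label{eq:corank}
\dim\ker\varphi_y\geq3\qquad\text{for all }y\in B .
\end{equation}

\begin{lemma}\label{lem:B}
The locus $B$ is a divisor in the linear system $|\cO_Y(1)|$.
\end{lemma}

\begin{proof}
By \eqref{eq:corank}, $\det\varphi$ vanishes to order at least three at each of
its zeros. Its divisor is therefore $3B+B'$, with $B'$ effective and supported
on $B$. By \eqref{eq:detQ}, this divisor cuts a member of $|\cO_U(3)|$ on each
fiber of $r$. Since $\cO_U(1)$ generates $\Pic(U)$, it follows that $B$ cuts a
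member of $|\cO_U(1)|$ on each fiber and that $B'$ meets no fiber. Hence $B'=0$
and
\[
\cO_Y(B)\cong\cO_Y(1)\otimes r^*\cO_{\PP^5}(k)\quad\text{for some integer }k.
\]

Take a line $m\subset\PP^5$, and let $\gamma\subset Y$ be the graph of an
isomorphism $m\cong\ell$ given by Lemma \ref{lem:P5}. By Lemma
\ref{lem:standard},
\[
3B\cdot\gamma=\deg\cQ|_\ell-\deg T_{\PP^5}|_m=-6,\qquad
\cO_Y(1)\cdot\gamma=-\deg T_\ell=-2 .
\]
Thus $-2=-2+k$, and $k=0$.
\end{proof}

\begin{proposition}\label{prop:birational}
The morphism $e:Z\to X$ is an isomorphism over the complement of a closed
subset $F\subset X$ of codimension at least three.
\end{proposition}

\begin{proof}
Let $z=(a,u,u')\in Z\setminus\Sigma$, and let $\ell$ be the line containing $u$
and $u'$. Applying \eqref{eq:TU} at both points, we get
\[
\ker de_z=\bigl\{(w,s)\in T_{\PP^5,a}\oplus H^0(N_\ell)\;\big|\;
s(u)=\overline{dg(w)},\ \ s(u')=0\bigr\}.
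\]
Since $N_\ell\cong\cO(1)^{\oplus9}\oplus\cO^{\oplus5}$ and $u\neq u'$,
evaluation at $u$ maps the sections vanishing at $u'$ isomorphically onto
$N^+_{\ell,u}$. By Lemma \ref{lem:standard} it follows that
\[
\ker de_z\cong\{w\in T_{\PP^5,a}\mid dg(w)\in\wh T_u\}=\ker\varphi_{(a,u)} .
\]
So $e$ is \'etale outside $\Sigma\cup\pi^{-1}(B)$, and in particular it is
surjective. Moreover, by \eqref{eq:corank}, $de$ has rank at most $12$ on the
dense open subset $\pi^{-1}(B)\setminus\Sigma$ of $\pi^{-1}(B)$. By generic
smoothness, $\dim e(\pi^{-1}(B))\leq12$. As $e(\Sigma)=g(\PP^5)$, the closed set
\[
F:=e\bigl(\Sigma\cup\pi^{-1}(B)\bigr)
\]
has codimension at least three in $X$.

The map $e^{-1}(X\setminus F)\to X\setminus F$ is proper and \'etale, and its
source is connected because $Z$ is irreducible. The Fano manifold $X$ is simply
connected (see \cite[Chapters 4 and 5]{De}), hence so is $X\setminus F$. The
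map is therefore an isomorphism.
\end{proof}

\section{Construction of vector fields and conclusion}\label{sec:fields}

\begin{lemma}\label{lem:field}
Let $x\in X$, and let $P\subset\cM_x$ be a linear $\PP^4$. There exists
$\xi\in H^0(X,T_X)$ with the following property: if $u\in\cM_x$ is transverse
to $P$ and $u'\neq u$ lies on the line through $u$, then $\xi(q(u'))$ is a
nonzero vector of direction $\tau(u')$.
\end{lemma}

\begin{proof}
We use the notation of Section \ref{sec:lines}. The line bundle
$T_\pi(-2\Sigma)$ is trivial on the fibers of $\pi$, so it is the pullback of
its restriction to $\Sigma\cong Y$. Both $T_\pi$ and $\cO_Z(\Sigma)$ restrict on
$\Sigma$ to the pullback of $T_p$, which is $\cO_Y(-1)$. Hence
$T_\pi(-2\Sigma)\cong\pi^*\cO_Y(1)$, and Lemma \ref{lem:B} gives
\[
T_\pi\cong\cO_Z(2\Sigma+\pi^*B).
\]
So $Z$ carries a vector field $\zeta$, tangent to the fibers of $\pi$, which
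vanishes only on $\Sigma\cup\pi^{-1}(B)$. By Proposition \ref{prop:birational}
it defines a vector field on $X\setminus F$, and this extends to
$\xi\in H^0(X,T_X)$ by Hartogs' theorem. The sections $e^*\xi$ and $de(\zeta)$
of $e^*T_X$ agree on a dense open set, hence everywhere.

For $u$ and $u'$ as in the statement, the point $z=(o,u,u')$ lies outside
$\Sigma\cup\pi^{-1}(B)$. Thus $\xi(q(u'))=de(\zeta(z))$ spans $dq(T_{p,u'})$.
\end{proof}

\begin{proposition}\label{prop:generated}
The tangent bundle of $X$ is globally generated.
\end{proposition}

\begin{proof}
Fix $x\in X$ and trivialize $T_X$ near $x$. The flat family of the
$\cM_y\subset\PP^{14}$ defines a morphism to the $\GL_{15}$-orbit of $[U]$ in
the Hilbert scheme. The orbit map is a submersion, so this morphism lifts
holomorphically to $\GL_{15}$ near $x$. After changing the trivialization, we
may then assume that $\cM_y=U$ for all $y$ in an analytic neighborhood of $x$.
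In particular, a linear $\PP^4$ in $U$ gives subspaces $P_y\subset\cM_y$ that
vary continuously with $y$.

Let $u'\in\cM_x$ be transverse to $P_x$. Transversality is an open condition,
so a nearby point $u\neq u'$ on the line through $u'$ is transverse to
$P_{q(u)}$. Lemma \ref{lem:field}, applied to $q(u)$ and $P_{q(u)}$, gives a
global vector field whose value at $x$ is nonzero, with direction $\tau(u')$.
By Proposition \ref{prop:U} these directions are dense in $\cM_x$. Since
$\cM_x$ is nondegenerate, they span $T_{X,x}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:generated} every orbit of $\Aut^\circ(X)$ is open, so
$X$ is homogeneous. A homogeneous projective manifold is the product of an
abelian variety and a rational homogeneous space \cite{BR}. Being Fano, $X$ is
rational homogeneous. Up to isomorphism, the rational homogeneous spaces of
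dimension $15$ and Picard number one are the following:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|ccccc|}
\hline
\text{variety}&\mathrm A_{15}(1)&\mathrm A_7(3)&\mathrm B_8(1)
&\mathrm B_5(2)&\mathrm C_5(2)\\
\text{index}&16&8&15&8&9\\
\hline
\text{variety}&\mathrm C_5(5)&\mathrm D_5(3)&\mathrm D_6(6)
&\DF_4(1)&\DF_4(4)\\
\text{index}&6&6&10&8&11\\
\hline
\end{array}
\]
By Lemma \ref{lem:standard}, the curves of $\cM$ have anticanonical degree
$11$. So the index of $X$ divides $11$, and $X\cong\DF_4(4)$.
\end{proof}

\end{document}
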